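# A Rice-type dichotomy for tense logics, and Π⁰₂-completeness of the finite model property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Takahashi gave a sufficient condition for a property of transitive tense logics to be undecidable. We replace it by a necessary and sufficient condition, over each of $\mathsf K_t$, $\mathsf{K4}_t$, $\mathsf{S4}_t$, $\mathsf{Grz}_t$ and $\mathsf{KTB}$. We also show that the finite model property is $\Pi^0_2$-complete, and that Kripke completeness and decidability are $\Pi^0_2$-hard. These complexity results also hold for normal unimodal logics and for bi-superintuitionistic logics. For the latter, even the undecidability of Kripke completeness and of decidability was open.

## 1. Introduction

Let $B$ be a finitely axiomatizable (f.a.) logic. The complexity of a property $P\subseteq\mathsf{NExt}\,B$ is that of the set $\{\varphi:B\oplus\varphi\in P\}$. Call $P$ **tame** if every logic in $P$ is Kripke complete or decidable.

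### Previous results

Kripke completeness, the finite model property (FMP) and decidability are undecidable in $\mathsf{NExt}\,\mathsf K$, by work of Thomason and Chagrov [CZ, Ch. 17]. In that lattice, coincidence with a f.a. logic $L$ is decidable exactly when $L$ is a union-splitting or inconsistent [WZ, Thm. 7]; see also [Ta].

For tense logics the best previous results are as follows.

- Chagrov and Shehtman [CS] proved that tabularity, consistency and coincidence with a fixed tabular logic are undecidable over $\mathsf{K4}_t$.
- The main theorem of Chen and Takahashi [CT1] says that a tame property is undecidable over $\mathsf{K4}_t$ if it contains a f.a. logic refuted in one particular general frame.
- Their sequel [CT2] gives a sufficient criterion over $\mathsf{Grz}_t$, and hence over $\mathsf{S4}_t$. It covers tabularity, Kripke completeness, the FMP and decidability. It also finds tabular logics with decidable and with undecidable coincidence problems.
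- Over bi-intuitionistic logic $\mathsf{biIPC}$, [CT2] proves that the FMP and tabularity are undecidable. Its Table 2 lists Kripke completeness and decidability as open.

### New results

As in [CT2], $\mathsf{Grz}_t$ has the Grzegorczyk axiom for both modalities. We regard $\mathsf{KTB}$ as a tense logic whose two modalities coincide. Let $\mathsf{Triv}$ be the logic of one reflexive point. Throughout, $B$ is one of the five bases in the following table, which defines its **exceptional** extensions.

| $B$ | Exceptional extensions |
|---|---|
| $\mathsf K_t,\ \mathsf{K4}_t$ | $B$ and $B\oplus(\Diamond\top\vee\blacklozenge\top)$ |
| $\mathsf{S4}_t$ | $B$ and all extensions of $\mathsf{S5}_t$ |
| $\mathsf{Grz}_t,\ \mathsf{KTB}$ | $B$, $\mathsf{Triv}$ and the inconsistent logic |

Let $W_e$ be the $e$-th recursively enumerable set.

**Theorem A.** Let $L$ be any non-exceptional f.a. extension of $B$. There is a computable sequence of formulas $\varphi_e$ such that each $L_e=B\oplus\varphi_e$ is contained in $L$, has the same Kripke frames as $L$, and satisfies:

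- if $e\in W_e$, then $L_e=L$;
- if $e\notin W_e$, then $L_e$ is Kripke incomplete and undecidable.

**Corollary A (dichotomy).**

1. A tame property containing a non-exceptional f.a. logic is $\Sigma^0_1$-hard.
2. Every other tame property $P$ is decidable if $B\ne\mathsf{S4}_t$. If $B=\mathsf{S4}_t$, it is decidable iff $\{k:\text{the logic of the }k\text{-element cluster is in }P\}$ is decidable.
3. For f.a. $L\supseteq B$, the problem "$B\oplus\varphi=L$?" is decidable if $L$ is exceptional and $\Sigma^0_1$-complete otherwise.

The frame of [CT1] validates $\Diamond\top\vee\blacklozenge\top$, so part 1 contains the main theorem of [CT1]. Part 2 shows that no further f.a. logics can be allowed in part 1. The decidable cases come from known splittings; compare [CT2, §3]. Theorem A is an effective counterpart of Chen's dichotomy for degrees of incompleteness [Ch].

**Theorem B.** For $B\in\{\mathsf{Grz}_t,\mathsf{KTB}\}$ there is a computable sequence of formulas $\psi_e$ such that $M_e=B\oplus\psi_e$ satisfies:

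- if $W_e=\omega$, then $M_e$ has the FMP;
- if $W_e\ne\omega$, then $M_e$ is Kripke incomplete and undecidable.

**Corollary B.** Over each of the five bases, over the unimodal logic $\mathsf K$, and over $\mathsf{biIPC}$:

1. Every tame property containing all logics with the FMP is $\Pi^0_2$-hard. This includes Kripke completeness and decidability.
2. The FMP is $\Pi^0_2$-complete.

Thus these properties are not recursively enumerable, and they remain undecidable with an oracle for the halting problem. I know of no earlier $\Pi^0_2$ lower bound for them, even over $\mathsf K$. The exact complexity of Kripke completeness and of decidability is not determined here.

**Corollary C.** Coincidence with a f.a. bi-superintuitionistic logic is decidable iff that logic is $\mathsf{biIPC}$, classical logic, or inconsistent.

### Methods and credits

The two main ingredients are a uniform definability lemma (Lemma 3) and a rewriting system that is activated only by a finite input (§6).

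Several other ideas are borrowed. Guarding a machine by an axiom of $L$ is Chagrov's method. Simulating several relations by one goes back to Thomason; see [KW]. So does incompleteness via finite and cofinite sets [Th]. The stretching in §5 is a variant of reflective unfolding [Kr, Ch]. Graphs with few quotients were used for $\mathsf{KTB}$ in [KKMS].

## 2. Preliminaries

We use standard facts about general frames, duality, filtration and saturation [BRV, CZ]. In the **graph** of a frame, distinct points $x,y$ are adjacent if $xRy$ or $yRx$. Connectedness, distance and degree refer to this graph. Put
$$\Delta\varphi=\varphi\vee\Diamond\varphi\vee\blacklozenge\varphi,\qquad \nabla\varphi=\neg\Delta\neg\varphi.$$

Every tense logic is the logic of its connected general frames. The five bases have the FMP (for $\mathsf{Grz}_t$, see §7), so they are decidable.

A general frame **satisfies** a first-order sentence about tense algebras if its algebra of admissible sets does. For a universal sentence $\xi=\forall\bar p\,\xi_0$, let $[\xi]_n$ be the conjunction of

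- $\Delta^{n+1}p\to\Delta^np$, and
- the formula obtained from $\xi_0$ by replacing each equation $s=s'$ by $\nabla^n(s\leftrightarrow s')$.

**Lemma 1.** Let $\mathbb F$ be a connected general frame and $\beta=[\xi]_n$.

(a) $\mathbb F$ validates $\beta$ iff it validates $\Delta^{n+1}p\to\Delta^np$ and satisfies $\xi$.

(b) If $\alpha$ shares no variables with $\beta$, then $\mathbb F$ validates $\alpha\vee\nabla^n\beta$ iff it validates $\alpha$ or validates $\beta$.

*Proof.* (a) If $\Delta^{n+1}p\to\Delta^np$ is valid, then $\Delta^nU$ is closed under adjacency for every admissible $U$. By connectedness, $\nabla^n$ is the universal modality.

(b) Suppose the disjunction is valid and $\alpha$ is refutable at $x$. Then $\nabla^n\beta$ holds at $x$ under every valuation. Hence so does $\Delta^{n+1}p\to\Delta^np$, and by substitution so does $\Delta^kp\to\Delta^np$ for all $k\ge n$. If $\beta$ failed anywhere, connectedness would therefore give $\Delta^n\neg\beta$ at $x$, a contradiction. The converse is clear. ∎

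Let $\mathbf 2$ be the two-element reflexive chain for $B=\mathsf{S4}_t,\mathsf{Grz}_t$, and the two-element cluster for $B=\mathsf{KTB}$. We use three published results.

- An extension of $\mathsf{S4}_t$ is refuted in the two-element chain iff it contains $\mathsf{S5}_t$ [Kr].
- An extension of $\mathsf{KTB}$ is refuted in the two-element cluster iff it contains $\mathsf{Triv}$ [Mi].
- The consistent proper extensions of $\mathsf{S5}$, and hence of $\mathsf{S5}_t$, are the logics of finite clusters [Sc].

**Lemma 2.** (a) Given $\varphi$, one can compute whether $B\oplus\varphi$ is exceptional and, if so, which logic it is.

(b) If $L=B\oplus\alpha$ is not exceptional, then $\alpha$ is refuted in a finite connected $B$-frame with nonempty relation. For the three reflexive bases, $L$ is moreover valid in $\mathbf 2$.

*Proof.* We have $B\oplus\varphi=B$ iff $\varphi\in B$, which is decidable.

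Let $B$ be $\mathsf K_t$ or $\mathsf{K4}_t$, and put $\nu=\Diamond\top\vee\blacklozenge\top$. The only connected frame refuting $\nu$ is the irreflexive point $\bullet$. Hence $\nu\in B\oplus\varphi$ iff $\bullet\not\models\varphi$, and $\varphi\in B\oplus\nu$ iff $\nu\to\varphi\in B$. This gives (a). If $\alpha$ has no countermodel as in (b), then $\nu\to\alpha\in B$ by the FMP. In that case $L=B$ if $\bullet\models\alpha$, and $L=B\oplus\nu$ otherwise.

For the reflexive bases, the cited results show that a proper extension is exceptional iff it is refuted in $\mathbf 2$. Here we use $\mathsf{Grz}_t\oplus\mathsf{S5}_t=\mathsf{Triv}$. Together with the FMP, this gives (b). If $\varphi$ has $k$ variables and is refuted in $\mathbf 2$, testing it on clusters of size at most $2^k$ identifies $B\oplus\varphi$. ∎

## 3. Interpreting relational structures

### Structures

Fix a finite set $\sigma$ of letters. A **structure** $\mathbb X$ consists of a nonempty set $X$, a binary relation for each $a\in\sigma$, and a field of admissible sets closed under images and preimages of these relations. It is **full** if all sets are admissible.

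Write $\bar a$ for the converse of $a$. A word $w$ in letters and converses denotes their composite, read from left to right. Put
$$\langle w\rangle U=\{x:\exists y\in U\ (x\,w\,y)\}.$$
A **constant** is a term $\langle a\rangle1$, where $a$ is a letter reserved for this purpose. Inside a word, $[E]$ denotes the identity relation on $E$.

Sentences about a structure are interpreted in its algebra. In particular, $v\subseteq w$ abbreviates $\forall p\,(\langle v\rangle p\le\langle w\rangle p)$. The relational inclusion always implies this sentence. The converse holds in full structures and in descriptive ones. Every structure has the same algebra as a descriptive structure.

### The frame $G(\mathbb X)$

Fix $B$. Optionally, also fix a finite connected $B$-frame $H$ with a distinguished point $z$. If $H$ is absent, put $|H|=0$.

A **leg** of length $l$ at a point is a path $x_0,\dots,x_l$ ending at that point, such that $x_0,\dots,x_{l-1}$ have no other incident edges. Its **tip** is $x_0$ and its **root** is $x_l$.

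Put $I=\{0,1,2\}\sqcup\sigma$ and $N=2|H|+11$. Build a graph as follows.

1. Take **layers** $X\times\{i\}$ for $i\in I$.
2. For $x\in X$ and $a\in\sigma$, add the **matching** edges $(x,0)$–$(x,1)$, $(x,1)$–$(x,2)$ and $(x,0)$–$(x,a)$.
3. Add an edge $(x,2)$–$(y,a)$ whenever $x\,a\,y$.
4. For each $i\in I$, add a point $o_i$ adjacent to all of layer $i$. Add a point $o$ adjacent to $o_0$.
5. Attach **short legs** of lengths $1,2,3$ at $o$.
6. Enumerate the points $o$ and $o_i$ ($i\in I$), starting from $1$. Attach a **long leg** of length $kN$ at the $k$-th point.

This graph is connected and bipartite. Make every point reflexive, and obtain a frame as follows.

- For $\mathsf{KTB}$, make all edges symmetric. If $H$ is present, add it with a symmetric edge between $z$ and $o$.
- For the other bases, orient all edges towards the side of the bipartition containing $o$. If $H$ is present, add it, and put $yRo$ whenever $y=z$ or $yRz$ in $H$.
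- For $\mathsf K_t$ and $\mathsf{K4}_t$, also delete the loops at the tips of the legs of lengths $1$ and $2$.

A set is admissible if its trace on each layer is admissible in $\mathbb X$. This defines a general frame $G(\mathbb X)$.

The frame validates $B$. In the oriented cases it is transitive if $H$ is transitive or absent. For $\mathsf{Grz}_t$ it is a poset of finite height, and without $H$ it has no three-element chain.

The **core** consists of all points except the non-root points of long legs. Core points are within distance $\max(5,|H|)$ of $o$, so any two are at distance less than $N$. Hence all the frames $G(\mathbb X)$ have diameter at most
$$n=(2|I|+3)N.$$

Let $\mathrm{Part}(\bar p)$ say that $p_1,p_2,p_3$ are nonzero, pairwise disjoint, and have join $1$.

**Lemma 3.** There are formulas $q_i(p_1,p_2,p_3)$, for $i\in I$, independent of $\mathbb X$, such that $q_i$ defines layer $i$ of $G(\mathbb X)$ under every valuation satisfying $\mathrm{Part}(\bar p)$. If $H$ is absent, each point outside the layers is likewise defined by a formula.

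*Proof.* Let $\mathcal G$ be the class of graphs with a partition into three nonempty sets, with named short and long legs as above, and with any two core points at distance less than $N$. The core is otherwise arbitrary. This is an elementary class.

*Step 1: tips can be recognized in every quotient with at least three vertices.* Let $G\in\mathcal G$. Let $\pi$ map $G$ onto a graph $Q$ with at least three vertices, taking the closed neighbourhood of each $x$ onto that of $\pi x$. Then $Q$ is connected, and $\pi$ increases neither degrees nor distances.

Consider a leg $x_0,\dots,x_l$. The vertex $\pi x_0$ has degree $1$, and its neighbour is $\pi x_1$. Suppose $0<k<l$ and $\pi x_1,\dots,\pi x_k$ all have degree $2$. Then $\pi$ is injective on $\{x_{k-1},x_k,x_{k+1}\}$. Inductively, $\pi x_{k+1}$ is the unique vertex at distance $k+1$ from $\pi x_0$. If this process meets a vertex of degree $1$, it has exhausted $Q$. Thus:

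> (∗) Either $Q$ is a path with fewer than $l$ edges, or $\pi x_1,\dots,\pi x_{l-1}$ have degree $2$ and, for every $k\le l$, $\pi x_k$ is the unique vertex at distance $k$ from $\pi x_0$.

Suppose $Q$ is a path. It has at least two edges. The legs of lengths $1$ and $2$ put $\pi o$ at distance $1$ from one end and $2$ from the other. So $Q$ has three edges. The leg of length $3$ then puts $\pi o$ at distance $3$ from an end, which is impossible.

Hence $Q$ is not a path. Since it has finite diameter and a vertex of degree $1$, it has a vertex of degree at least $3$. Every such vertex is the image of a core point.

Let $b(x)$ be the distance from $\pi x$ to the set of vertices of degree at least $3$. For core points, $b(x)<N$. By (∗), inner points of long legs have images of degree $2$, and the tip of the $k$-th long leg has $kN\le b<(k+1)N$. Consequently,
$$x\text{ is the tip of the }k\text{-th long leg}\iff \deg(\pi x)=1\ \text{ and }\ kN\le b(x)<(k+1)N.$$
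The right side depends only on $Q$ and $\pi x$.

*Step 2: tips are uniformly definable.* We use van Benthem's compactness argument, in the modal language with $\Delta$ and $p_1,p_2,p_3$. Suppose no formula defines the $k$-th long tip throughout $\mathcal G$.

There are finitely many formulas of each modal depth up to equivalence. So, for each depth, there are two pointed members of $\mathcal G$ that agree up to that depth, where just one of the two points is the $k$-th long tip. By compactness, there are $\omega$-saturated pointed members $(G,x)$ and $(G',x')$ with the same modal theory, where $x$ is that tip and $x'$ is not.

By saturation, sending a point to its theory maps each graph p-morphically into the canonical reflexive symmetric frame on three variables. Both images equal the connected component $Q$ of the common theory. The partition gives $|Q|\ge3$. This contradicts Step 1.

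*Step 3: the remaining sets.* If $U$ is the singleton of the tip of a leg, its other points are defined by $\Delta^kU\setminus\Delta^{k-1}U$. Thus every point of every long leg, including its root, is definable. Layer $i$ is $\Delta\{o_i\}$ minus these points.

If $H$ is absent, only the six non-root points of the short legs remain. The one outside $\Delta^2\{o\}$ is the tip of the leg of length $3$, so all points of that leg are definable. Of the three points then left, the one outside $\Delta\{o\}$ is the tip of the leg of length $2$. After that leg is removed, one point remains. ∎

We fix these finitely many formulas once and for all, so their non-explicit choice does not affect the computability of the reductions.

### Translating sentences

Take any general frame and any admissible $\bar p$ with $q_0\ne0$. Define a structure on $q_0$ by putting $x\,a\,y$ if there is a walk from $x$ to $y$ through $q_0,q_1,q_2,q_a,q_0$, with consecutive points equal or adjacent. Its admissible sets are the admissible subsets of $q_0$. Its operators are tense terms:
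$$\langle a\rangle p=q_0\wedge\Delta(q_1\wedge\Delta(q_2\wedge\Delta(q_a\wedge\Delta(q_0\wedge p)))),$$
with the order of layers reversed for $\bar a$.

For a universal sentence $\chi$ about structures, let $\chi^*$ say:

> For all $\bar p$ with $\mathrm{Part}(\bar p)$, we have $q_0\ne0$ and the structure on $q_0$ satisfies $\chi$.

This is a universal sentence about tense algebras, computable from $\chi$. Lemma 3 and the definition give three facts.

- **(T1)** $G(\mathbb X)$ satisfies $\chi^*$ iff $\mathbb X$ satisfies $\chi$.
- **(T2)** If $\chi$ entails $\chi'$ in all structures, then $\chi^*$ entails $\chi'^*$ in all general frames. The same holds for full structures and Kripke frames.
- **(T3)** If a general frame with more than four admissible sets satisfies $\chi^*$, then $\chi$ has a model. If the frame is a Kripke frame, $\chi$ has a full model.

## 4. A machine with no full models

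Post's simulation [Po], applied to a universal Turing machine, gives a finite string-rewriting system over an alphabet containing letters $m,d,h$. Both sides of each rule are nonempty, and there are computable nonempty words $s_e$ such that
$$k\in W_e\iff s_em^kd\text{ rewrites to a word containing }h.$$
Here $h$ is the halting state and $d$ is an end marker.

Call a word over this alphabet **safe** if it does not rewrite, in zero or more steps, to a word containing $h$. Safety is undecidable. Safe words are closed under rewriting and under taking prefixes.

Add letters $t,j$ and a constant $S$. Let $l_i\to r_i$, for $i\ge1$, list the machine rules together with the additional rule $t\,j\,\bar t\to j$. Let $\Theta_0$ be the conjunction of
$$\langle h\rangle1=0,\qquad \mathrm{id}\subseteq j,\qquad S\wedge\langle j\bar t\rangle1=0,\tag{1}$$
$$\forall p,p'\ \big(S\le p\ \ \&\ \ \langle\bar t\rangle p\le p'\ \ \&\ \ \langle\bar t\rangle p'\le p\ \Rightarrow\ p\wedge p'\ne0\big).\tag{2}$$
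Let $\Theta$ be $\Theta_0$ together with all the inclusions $l_i\subseteq r_i$.

**Lemma 4.**

(a) $\Theta$ entails $\langle w\rangle1=0$ for every unsafe word $w$.

(b) $\Theta$ has no full model.

(c) $\Theta$ has a model $\mathbb X_0$ in which $\langle w\rangle1\ne0$ for every safe word $w$.

*Proof.* (a) If $w$ rewrites to $w'$, then $\Theta$ entails $w\subseteq w'$. Now use $\langle h\rangle1=0$.

(b) In a full model, apply (2) to the sets of points reachable from $S$ by $t$-paths of even and of odd length. Some point $x$ is then reachable from $S$ by paths of lengths $k<k'$. Let $s\in S$ start the first path, and let $y$ lie $k$ steps before $x$ on the second. Since $j$ is reflexive, $(s,y)\in t^kj\bar t^{\,k}\subseteq j$. But $y$ has a $t$-predecessor, contrary to (1).

(c) Take the disjoint union of $\omega$ and the set of safe words. For a machine letter $a$ and safe words $x,y$, put $x\,a\,y$ iff $y\Rightarrow^*xa$. Let $t$ be the successor relation on $\omega$, let $j$ be the identity, and put $S=\{0\}$. Admit the sets whose trace on $\omega$ is finite or cofinite.

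For safe $x,y$ and a nonempty machine word $w$, induction on $w$ gives
$$x\,w\,y\iff y\Rightarrow^*xw.$$
For the direction from right to left, the intermediate points are prefixes of the safe word $xw$. So all machine inclusions hold relationally, $h$ is empty, and each safe $w$ labels a path from the empty word.

The inclusion $tj\bar t\subseteq j$ and the rest of (1) are clear. Under the hypotheses of (2), $p$ contains all even numbers and $p'$ contains all odd numbers. Both are therefore cofinite on $\omega$, so they meet. ∎

## 5. Proof of Theorem A and Corollary A

Let $L=B\oplus\alpha$ be non-exceptional, and let $\delta$ be the modal depth of $\alpha$. By Lemma 2, $\alpha$ is refuted at a point $x$ of a finite connected $B$-frame $F$ with nonempty relation.

**Attaching a countermodel.** Let $J$ be the reflexive path on $\{0,\dots,\delta+2\}$. Its edges are symmetric for $\mathsf{KTB}$, and otherwise go from even to odd numbers. Let $H=F\times J$, with the coordinatewise relation, and put $z=(x,\delta+2)$.

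Then $H$ is a finite $B$-frame. It is connected, because each copy of $F$ is connected and any related pair in $F$ joins consecutive copies. The projection to $F$ is a p-morphism for both modalities, so $\alpha$ is refuted at $(x,0)$.

Use this $H$ in §3, with the signature of $\Theta$. The neighbours of $o$ in $H$ have second coordinate at least $\delta+1$. Thus the ball of radius $\delta$ around $(x,0)$ is unchanged, and $G(\mathbb X_0)$ refutes $\alpha$.

**Controlling small frames.** Define a universal sentence $\kappa$ as follows.

- For $\mathsf K_t$ and $\mathsf{K4}_t$, it is $\mathrm{Part}(\Box\bot,\ \blacksquare\bot,\ \Diamond\top\wedge\blacklozenge\top)$.
- For $\mathsf{S4}_t$ and $\mathsf{Grz}_t$, it is $\forall p\ (\Diamond p\wedge\Diamond\neg p\ne1)$.
- For $\mathsf{KTB}$, it is a tautology.

The frame $G(\mathbb X_0)$ satisfies $\kappa$. In the first case use the two irreflexive tips, the reflexive point $o$, and the absence of isolated points. In the second case, $o$ sees only itself. Moreover:

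> (†) Every connected general $B$-frame satisfying $\kappa$ and having at most four admissible sets validates $L$.

In the first case there is no such frame. In the other cases its algebra is that of a reflexive point or of $\mathbf 2$, and Lemma 2(b) applies.

**The reduction.** Put $w=s_em^ed$ and
$$\beta_e=\big[\kappa\ \&\ (\Theta\ \&\ \langle w\rangle1\ne0)^*\big]_n,\qquad \varphi_e=\alpha\vee\nabla^n\beta_e.$$
Here and below, bracketed formulas use variables not occurring in $\alpha$. Clearly $L_e\subseteq L$. By Lemma 1(b), the connected general frames of $L_e$ are the connected general $B$-frames validating $\alpha$ or $\beta_e$.

By Lemma 4(b) and (T3), a connected Kripke frame validating $\beta_e$ has at most two points. By (†), $L_e$ and $L$ have the same Kripke frames.

Suppose $e\in W_e$. Then $w$ is unsafe. By Lemma 4(a) and (T3), every connected general frame validating $\beta_e$ has at most four admissible sets. So $L_e=L$, by (†).

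Suppose $e\notin W_e$. By Lemma 4(c) and (T1), $G(\mathbb X_0)$ validates $L_e$. Hence $\alpha\notin L_e$, although all Kripke frames of $L_e$ validate $\alpha$. So $L_e$ is Kripke incomplete.

For each machine word $v$, consider
$$\gamma_v=\alpha\vee\nabla^n\big[(\langle v\rangle1=0)^*\big]_n.$$
If $v$ is unsafe, then $\gamma_v\in L_e$ by Lemma 1, Lemma 4(a) and (T2). If $v$ is safe, then $G(\mathbb X_0)$ refutes $\gamma_v$, by Lemma 1(b) and (T1). So $L_e$ is undecidable. This proves Theorem A. ∎

The hardness claims of Corollary A follow at once. The claims about exceptional logics follow from Lemma 2(a), together with the fact that an axiom for the logic of the $k$-element cluster is computable from $k$. Equality of f.a. logics is $\Sigma^0_1$, which gives the upper bound in part 3. ∎

## 6. Proof of Theorem B

### A machine activated by finite inputs

We now stop imposing $l_i\subseteq r_i$ directly. Instead, each pair in $l_i$ is recorded at an entry point and passed along $u$-edges. It must belong to $r_i$ only if it reaches a terminal point. If no entry point reaches a terminal point, the machine is inactive and filtration becomes possible.

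Extend the signature by letters $u,\sim,f_0$, by letters $f_i,g_i$ for each rule, and by constants $C,E,Z$. Put $D=\neg C$. Call $f_0$ and all $f_i,g_i$ **links**. Let $\Gamma_e$ consist of $\Theta_0$ and the following conditions.

**(G1)** $S\subseteq D$, $\ E\cup Z\subseteq C$, $\ t\subseteq D\times D$, $\ u\subseteq C\times C$, and each link is contained in $D\times C$.

**(G2)** The relation $\sim$ is an equivalence relation on $C$, and
$$E\times E\subseteq{\sim},\qquad \langle\sim\rangle Z\le Z,\qquad {\sim}u\subseteq u{\sim}.$$

**(G3)** For each rule,
$$l_i\subseteq f_i[E]\bar g_i,\qquad f_iu\subseteq f_i,\qquad g_iu\subseteq g_i,\qquad f_i[Z]\bar g_i\subseteq r_i.$$

**(G4)** $\langle s_ef_0\rangle E\ne0$, $\ f_0u\subseteq mf_0$, and $\langle f_0\rangle Z\le\langle d\rangle1$.

All these conditions are universal sentences about the algebra. For example, $E\times E\subseteq{\sim}$ is expressed by $\forall p\,(p\wedge E\ne0\Rightarrow E\le\langle\sim\rangle p)$. In descriptive structures they hold in their relational form.

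Let $\mathrm{On}_k$ be the sentence $E\wedge\langle u^k\rangle Z\ne0$.

**Lemma 5.**

(a) $\Gamma_e\ \&\ \mathrm{On}_k$ entails $\Theta$ and $\langle s_em^kd\rangle1\ne0$. In particular, it has no model if $k\in W_e$.

(b) If $k\notin W_e$, it has a model in which $\langle v\rangle1\ne0$ for every safe word $v$.

*Proof.* (a) Work in a descriptive model. Some point of $E$ has a $u$-path of length $k$ to $Z$. By (G2), every point of $E$ has one.

Suppose $x\,l_i\,y$. Choose $c\in E$ with $x\,f_i\,c$ and $y\,g_i\,c$. By (G3), both links persist along the path from $c$ to $Z$, so $x\,r_i\,y$. Thus $\Theta$ holds.

Following the path from the entry point supplied by (G4) gives a path labelled $s_em^kd$. The last assertion follows from Lemma 4(a).

(b) Start with $\mathbb X_0$, whose universe will be $D$. For each rule and each pair $x\,l_i\,y$, add a new chain $c_0\,u\,c_1\cdots u\,c_k$. Put $x\,f_i\,c_\mu$ and $y\,g_i\,c_\mu$ for all $\mu\le k$. Add one further chain, with $(s_em^\mu)\,f_0\,c_\mu$ for $\mu\le k$. These words are points of $\mathbb X_0$ because $s_em^kd$ is safe.

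Let $C$ consist of the new points, $E$ of the initial points of chains, and $Z$ of the final points. Let $\sim$ relate points in the same position, and keep $j$ the identity. Conditions (1), (G1)–(G4) and $\mathrm{On}_k$ hold relationally.

The chains for the rule $tj\bar t\to j$ are indexed by the pairs $(x,x)$ with $x\in\omega$. Sorted by position, they form $k+1$ copies of $\omega$, in addition to the original copy. Admit the sets that are finite or cofinite on each of these $k+2$ copies.

For a letter or converse $a$, the trace of $\langle a\rangle U$ on one copy is, up to a finite set, either the whole copy or a finite union of traces of $U$ on copies, possibly shifted by one. So this field has the required closure properties. Sentence (2) holds as in Lemma 4(c). ∎

**Lemma 6.** Let $\mathbb X$ be a descriptive model of $\Gamma_e$ in which every $\mathrm{On}_k$ fails. Let $\Phi$ be a finite family of admissible sets. There are a finite full model $\mathbb X'$ of $\Gamma_e$ and a surjection $\pi:X\to X'$ such that, for every letter $a$:

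1. points with the same image agree on $\Phi$;
2. $x\,a\,y$ implies $\pi x\,a\,\pi y$;
3. if $\pi x\,a\,\pi y$, then $x'\,a\,y'$ for some $x',y'$ agreeing on $\Phi$ with $x,y$, respectively.

*Proof.* Let $Y\subseteq C$ be the set of points reachable from $E$ by finite $u$-paths, including paths of length zero. It is closed under $u$-successors and disjoint from $Z$. It need not be admissible.

Let $\equiv_0$ be agreement on $\Phi$ and on all constants. Put $x\equiv_{k+1}y$ if $x\equiv_ky$ and, for every letter or converse $a$, the $a$-successors of $x$ and of $y$ meet the same $\equiv_k$-classes. Each $\equiv_k$ has finitely many classes, all admissible. Let $\ell\ge3$ bound the lengths of the words $l_i$.

For $x\in D$, let $\pi x$ be its $\equiv_\ell$-class. For $c\in C$, let $\tau(c)$ record

- the $\equiv_\ell$-class of $c$;
- whether $c\in Y$;
- for each link $f$, the set $\{\pi x:x\,f\,c\}$.

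Put
$$\pi c=\big(\tau(c),\ \{\tau(c'):c'\sim c\}\big).$$
The range $X'$ of $\pi$ is finite. The constants and $Y$ are unions of fibres.

First interpret each letter on $X'$ by its image under $\pi$. This image structure has two lifting properties.

**(L1)** If $a$ is a link or $\sim$, and $\pi x\,a\,\pi c$, then $x'\,a\,c$ for some $x'$ with $\pi x'=\pi x$.

For links this is recorded in $\tau(c)$. For $\sim$, choose $x_1\sim c_1$ with $\pi x_1=\pi x$ and $\pi c_1=\pi c$. The $\sim$-classes of $c$ and $c_1$ realize the same $\tau$-values. So some $x'\sim c$ has $\tau(x')=\tau(x_1)$, and then $\pi x'=\pi x_1$.

**(L2)** If $w$ is a word in letters and converses of length at most $\ell$, and $\pi x\,w\,\pi y$, then $x\,w\,y'$ for some $y'\equiv_0y$.

Lift the path one edge at a time, starting at $x$. After $k$ edges, the lifted point is $\equiv_{\ell-k}$-equivalent to the representatives of the corresponding point of $X'$. The definition of $\equiv_{\ell-k}$ supplies the next edge.

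*The image structure satisfies every axiom except possibly $l_i\subseteq f_i[E]\bar g_i$.* The sort conditions, the reflexivity and symmetry conditions, $E\times E\subseteq{\sim}$, $\langle\sim\rangle Z\le Z$, emptiness of $h$, and the first and third conditions of (G4) pass directly to the image. The last condition of (1) follows from (L2).

For (2), pull $p,p'$ back along $\pi$ and intersect them with $D$. The resulting sets are admissible. They satisfy the hypotheses of (2) by (G1), so they meet, and hence so do $p,p'$.

Next consider the inclusions with left sides ${\sim}{\sim}$, ${\sim}u$, $f_iu$, $g_iu$ and $f_0u$. Choose an edge of $\mathbb X$ representing the second step, and lift the first step by (L1). Apply the inclusion in $\mathbb X$ and project. For $f_i[Z]\bar g_i\subseteq r_i$, lift both links to the same representative in $Z$, again by (L1).

*Repairing the remaining inclusion.* For each rule, add the pair $(\pi y,\pi c)$ to $g_i$ whenever
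$$c\in Y\quad\text{and}\quad y'\,g_i\,c\ \text{ for some }y'\equiv_0y.$$
Let $\mathbb X'$ be the resulting full structure. Conditions 1–3 of the lemma hold. Only axioms involving some $g_i$ need to be checked again.

The sorts are respected. The new edges end outside $\pi[Z]$, so $f_i[Z]\bar g_i$ is unchanged.

For $g_iu\subseteq g_i$, take a new edge $(\pi y,\pi c)$ with witness $y'$, followed by a $u$-edge. Represent the latter by $c_1\,u\,c_2$ with $\pi c_1=\pi c$. Then $c_1,c_2\in Y$. By (L1) for the image structure, some $y''$ with $\pi y''=\pi y'$ satisfies $y''\,g_i\,c_1$. Hence $y''\,g_i\,c_2$ and $y''\equiv_0y$. So $(\pi y,\pi c_2)$ belongs to the enlarged $g_i$.

Finally, suppose $\pi x\,l_i\,\pi y$. No link occurs in $l_i$, so (L2) gives $x\,l_i\,y'$ with $y'\equiv_0y$. By (G3) in $\mathbb X$, there is $c\in E\subseteq Y$ with $x\,f_i\,c$ and $y'\,g_i\,c$. Then $\pi x\,f_i\,\pi c$ and $\pi y\,g_i\,\pi c$ in $\mathbb X'$, as required. ∎

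### Passing to tense logics

Let $B$ be $\mathsf{Grz}_t$ or $\mathsf{KTB}$. Use §3 with the extended signature and without $H$. Call the layers and the singletons outside them **cells**. Lemma 3 provides a formula for each cell.

Let $\theta$ say that, whenever $\mathrm{Part}(\bar p)$ holds, the values of these formulas satisfy the following conditions.

- They are nonzero and partition $1$. Those corresponding to singletons are atoms.
- On each cell, $R$ is the identity.
- If the construction provides for no arrows from a cell $U$ to a different cell $V$, then $U\wedge\Diamond V=0$.
- If it puts arrows from $U$ to $V$ and one of them is a singleton cell, then $U\le\Diamond V$ and $V\le\blacklozenge U$.
- If it puts a matching from $U$ to $V$, then $r=[U]R[V]$ satisfies $r\bar r=[U]$ and $\bar rr=[V]$.

This is a universal sentence, and every $G(\mathbb X)$ satisfies it.

Conversely, take a descriptive $B$-frame satisfying $\theta$ and having more than four admissible sets. Fix $\bar p$ with $\mathrm{Part}(\bar p)$. Atoms are singletons, and the matchings are bijections preserving admissibility. The matchings form a spanning tree on $I$, so they identify all layers with layer $0$. The conditions determine $R$ everywhere except between layer $2$ and the layers $a\in\sigma$. Therefore the frame is isomorphic to $G(\mathbb X)$, where $\mathbb X$ is the structure on $q_0$. This structure is descriptive, since $q_0$ is clopen and its relations are composites of closed relations.

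Define
$$\psi_e=[\theta\ \&\ \Gamma_e^*]_n,\qquad M_e=B\oplus\psi_e.$$
By Lemma 1, (T1) and the preceding paragraph:

> (‡) Every $G(\mathbb X)$ with $\mathbb X\models\Gamma_e$ validates $M_e$. The algebra of any connected general frame of $M_e$ either has at most four elements, or is isomorphic to the algebra of $G(\mathbb X)$ for a descriptive $\mathbb X\models\Gamma_e$.

**Suppose $W_e=\omega$.** Let $\varphi\notin M_e$. By (‡), either $\varphi$ already has a finite countermodel based on a frame for $M_e$, or it is refuted in $G(\mathbb X)$ for a descriptive $\mathbb X\models\Gamma_e$. In the second case, every $\mathrm{On}_k$ fails in $\mathbb X$ by Lemma 5(a).

Let $\Phi$ consist of the traces, on all layers, of the truth sets of subformulas of $\varphi$. Apply Lemma 6. Extend $\pi$ to a map $G(\mathbb X)\to G(\mathbb X')$ by applying it on each layer and fixing all other points.

This map preserves $R$ and identifies only points that agree on subformulas of $\varphi$. Every arrow of $G(\mathbb X')$ is matched by an arrow of $G(\mathbb X)$ whose ends have the corresponding truth values on those subformulas. So the map is a filtration for both modalities. The finite frame $G(\mathbb X')$ refutes $\varphi$, and it validates $M_e$ by (‡). Thus $M_e$ has the FMP.

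**Suppose $k\notin W_e$ for some $k$.** Let $\mathbb X$ be the model from Lemma 5(b). Then $G(\mathbb X)$ validates $M_e$ and refutes $[(\neg\mathrm{On}_k)^*]_n$. By Lemmas 5(a) and 4(b), every full model of $\Gamma_e$ satisfies $\neg\mathrm{On}_k$. By (T2), that formula is valid in every connected Kripke frame of $M_e$, and hence in all its Kripke frames. So $M_e$ is Kripke incomplete.

Also, for every machine word $v$,
$$\big[(\mathrm{On}_k\Rightarrow\langle v\rangle1=0)^*\big]_n\in M_e\iff v\text{ is unsafe}.$$
For unsafe $v$, use Lemmas 5(a) and 4(a) with (T2). For safe $v$, the frame $G(\mathbb X)$ refutes the formula. So $M_e$ is undecidable. This proves Theorem B. ∎

## 7. Proof of Corollaries B and C

**Modal and tense logics.** The set $\{e:W_e=\omega\}$ is $\Pi^0_2$-complete. Each of $\mathsf K_t,\mathsf{K4}_t,\mathsf{S4}_t$ has $\mathsf{Grz}_t$ as a f.a. extension. Replacing $\blacklozenge$ by $\Diamond$ turns the $\mathsf{KTB}$ sequence into a sequence of f.a. unimodal logics. Theorem B therefore gives hardness over all five bases and over $\mathsf K$.

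A f.a. logic has the FMP iff every formula has either a derivation or a countermodel on a finite frame validating the axioms. This is a $\Pi^0_2$ condition. The same upper bound holds over $\mathsf{biIPC}$.

**Bi-superintuitionistic logics.** Let $T$ be the Gödel translation into tense logic. A poset validates $\psi$ iff it validates $T\psi$. The Blok–Esakia theorem for this setting [Wo, BC] says that
$$\rho L=\{\psi:T\psi\in L\}$$
defines a lattice isomorphism from $\mathsf{NExt}\,\mathsf{Grz}_t$ onto the extensions of $\mathsf{biIPC}$, with $\rho(\mathsf{Grz}_t\oplus T\psi)=\mathsf{biIPC}+\psi$. Since $\mathsf{biIPC}$ has the FMP, injectivity shows that $\mathsf{Grz}_t$ is the tense logic of finite posets, as used in §2.

The isomorphism preserves compact elements, which are the f.a. logics. Equality of f.a. logics is recursively enumerable. So, given $\varphi$, a search finds $\varphi^\circ$ with
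$$\mathsf{Grz}_t\oplus\varphi=\mathsf{Grz}_t\oplus T\varphi^\circ.$$
Thus finite axiomatizations translate computably in both directions, and Corollary C follows from Corollary A(3).

For Corollary B, use the computable sequence $\rho M_e=\mathsf{biIPC}+\psi_e^\circ$. If $W_e=\omega$, then $\rho M_e$ inherits the FMP from $M_e$.

Suppose $W_e\ne\omega$. Since $\varphi\in M_e$ iff $\varphi^\circ\in\rho M_e$, the logic $\rho M_e$ is undecidable. By (‡), $M_e$ is determined by general frames on posets without three-element chains. Hence $\rho M_e$ contains $q\vee(q\to(p\vee\neg p))$, which excludes such chains.

If $\rho M_e$ were the logic of a class of posets, those posets would therefore validate $\mathsf{Grz}_t$. Their tense logic $L$ would satisfy $\rho L=\rho M_e$, so $L=M_e$. This contradicts the Kripke incompleteness of $M_e$. So $\rho M_e$ is both Kripke incomplete and undecidable. ∎
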